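\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\Bd}{\mathbf{B}^{\dagger}}
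\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Range}{Range}
\DeclarePairedDelimiter{\dotp}{\langle}{\rangle}

\title{On the accelerated linear convergence of NIDS and SCAFFOLD\\ with local steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decentralized algorithm NIDS with a fixed number $K$ of local gradient steps per communication round. On the complete graph this is the federated algorithm SCAFFOLD. Earlier analyses for general $L$-smooth functions shrink the stepsize in proportion to $1/K$, which cancels the benefit of the local steps. We prove that the centralized stepsize $1/L$ is admissible for every $K$ and every connected undirected network, and we determine the linear rate up to an absolute constant. Let $\kappa$ be the condition number and $\chi$ the inverse spectral gap. For strongly convex local functions and suitable parameters, the method needs $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$ rounds. It thus meets the lower bound for decentralized first-order methods without momentum, polynomial gossip, randomization or inner accuracy requirements. If the local functions are merely convex and only their average has quadratic growth, it needs $O((\sqrt{\kappa\chi}+\chi)\log(1/\varepsilon))$ rounds. In particular, unmodified SCAFFOLD with full participation and exact gradients needs $O(\sqrt{\kappa}\log(1/\varepsilon))$ rounds. We also obtain accelerated rates for general convex functions, for client sampling, and for ADMM under quadratic growth.
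\end{abstract}

\section{Introduction}

Let $n$ agents be joined by a connected network, and let agent $i$ hold a convex and $L$-smooth function $f_i\colon\RR^p\to\RR$. Their task is to minimize $\bar f(x)\coloneqq\frac1n\sum_{i=1}^nf_i(x)$. In one communication round, the agents combine their neighbors' vectors with the weights of a symmetric mixing matrix $\vW$. We write $\mu$ for the constant of strong convexity or of quadratic growth, $\kappa=L/\mu$, and $\chi=2/(1-\lambda_2(\vW))$. In this section, complexities omit the factor $\log(1/\varepsilon)$.

Decentralized gradient descent~\cite{NO} reaches the solution only with vanishing stepsizes. EXTRA~\cite{EXTRA}, NIDS~\cite{NIDS} and exact diffusion~\cite{ED} add a correction and converge linearly. For strongly convex $f_i$, NIDS needs $O(\kappa+\chi)$ rounds~\cite{NIDS}. Li and Yan~\cite{LY} asked how large the stepsizes of such methods can be, and whether they need more from the functions than centralized methods do. They proved that NIDS converges linearly for every stepsize below $2/L$, assuming restricted strong convexity of $\bar f$ alone.

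A gap in the rate remains. The lower bound on the number of rounds is $\Omega(\sqrt\kappa)$ on the complete graph~\cite{AS} and $\Omega(\sqrt{\kappa\chi})$ in the worst case over networks~\cite{Scaman}. The methods in~\cite{Scaman,KSR,OGT} attain it by combining momentum with devices such as dual gradients, Chebyshev gossip or randomization. Mudag~\cite{Mudag} uses momentum and repeated gossip to come within a logarithmic factor when only $\bar f$ is strongly convex. See~\cite{YK} for recent lower bounds in that setting.

A simpler way to save communication is to take $K$ corrected gradient steps of size $\alpha$ in each round. Applied to NIDS, this gives local exact diffusion~\cite{LED}, and on the complete graph it gives SCAFFOLD~\cite{Scaffold}. For general smooth functions, the analyses of these and related methods~\cite{Scaffold,FedLin,LED,MDDM} require $K\alpha=O(1/L)$, and they give no bound better than $O(\kappa)$ rounds. Better bounds have been proved for quadratic or linear problems~\cite{Scaffold,SCAFFLSA}.

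The closest earlier result is ProxSkip, by Mishchenko, Malinovsky, Stich and Richt\'arik~\cite{ProxSkip}. It tosses a coin after each gradient step to decide whether to communicate. If every $f_i$ is strongly convex, it needs $O(\sqrt{\kappa\chi}+\chi)$ rounds in expectation. Its proof averages over the coin at every step and does not cover a fixed $K$. The later accelerated local methods in~\cite{TAMUNA,SKR,GMR} either keep the coin or change the algorithm, so that the agents solve regularized subproblems to a prescribed accuracy. To our knowledge, it has remained open whether the original methods with fixed $K$ are accelerated for general smooth functions.

We show that they are, and that the acceleration persists under the weak condition on the functions used in~\cite{LY}. Let $\alpha\le1/L$, let $K\ge1$ be arbitrary, and put $T=K\alpha$.
\begin{itemize}
\item If only $\bar f$ has quadratic growth, NIDS with local steps needs $O\big(\frac1{\mu T}+\chi LT+\chi\big)$ rounds (Theorem~\ref{thm:qg}). Hence SCAFFOLD with $\alpha=1/L$ and $K=\lceil\sqrt\kappa\rceil$ needs $O(\sqrt\kappa)$ rounds. We do not know of such a bound under this condition even for ProxSkip.
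\item If every $f_i$ is strongly convex, the term $\chi$ disappears (Theorem~\ref{thm:sc}). The best $T$ then gives the optimal $O(\sqrt{\kappa\chi})$ for all $\kappa$ and $\chi$.
\item Both bounds are sharp up to an absolute constant for every $K$, $\alpha\le 1/L$ and $\vW$ (Proposition~\ref{prop:sharp}).
\item The argument also gives an $O(1/k^2)$ rate for general convex functions, an accelerated rate for SCAFFOLD with client sampling, and $O(\sqrt\kappa)$ iterations for ADMM under quadratic growth (Theorems~\ref{thm:cvx}, \ref{thm:samp} and~\ref{thm:comp}).
\end{itemize}

\section{Notation}

The local variables are the rows of $\vx=[x_1,\dots,x_n]^\top\in\RR^{n\times p}$. We put $\vf(\vx)=\sum_if_i(x_i)$, so the $i$th row of $\nabla\vf(\vx)$ is $\nabla f_i(x_i)^\top$. A matrix of the form $\vone x^\top$ is called consensual. We write $\bar\vx=\frac1n\vone\vone^\top\vx$ and $\vx_\perp=\vx-\bar\vx$.

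Matrices carry the Frobenius inner product and norm. For a symmetric positive semidefinite $\mathbf{A}\in\RR^{n\times n}$, we let $\|\vx\|_{\mathbf A}^2=\dotp{\vx,\mathbf A\vx}$. Its pseudoinverse is $\mathbf A^\dagger$, and its smallest positive eigenvalue is $\lambda_{\min}^+(\mathbf A)$. Inside proofs, we often drop the round index $k$ and mark the index $k+1$ by a superscript $+$.

\section{Algorithms and Prerequisites}

Let $\vB=(\vI-\vW)/2$. Fix a stepsize $\alpha>0$ and an integer $K\ge1$, and define
\[
T=K\alpha,\qquad \tau=LT.
\]
Starting from any $\vx^0$ and from $\vd^0=\vzero$, round $k$ of NIDS with local steps is
\begin{subequations}\label{alg}
\begin{align}
\vx^{k,0}&=\vx^k,\qquad \vx^{k,j+1}=\vx^{k,j}-\alpha\big(\nabla\vf(\vx^{k,j})+\vd^k\big)\quad(0\le j<K),\qquad \vy^k=\vx^{k,K},\label{alg:a}\\
\vx^{k+1}&=\vy^k-\vB\vy^k,\qquad \vd^{k+1}=\vd^k+T^{-1}\vB\vy^k.\label{alg:b}
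\end{align}
\end{subequations}
Only the product $\vB\vy^k$ requires communication. For $K=1$, this is the primal-dual form of NIDS in~\cite{NIDS,LY}. For general $K$, it is local exact diffusion~\cite{LED} after a rescaling of the dual variable.

\begin{assumption}[Mixing matrix]\label{asm:W}
The matrix $\vW$ is symmetric, and $w_{ij}=0$ whenever $i\ne j$ are not neighbors. Moreover, $-\vI\preccurlyeq\vW\preccurlyeq\vI$, and the null space of $\vI-\vW$ is spanned by $\vone$.
\end{assumption}

Thus $\vzero\preccurlyeq\vB\preccurlyeq\vI$, $\chi=1/\lambda^+_{\min}(\vB)\ge1$, and $\Bd\vB\vx=\vx_\perp$.

\medskip\noindent\textbf{Reformulation of SCAFFOLD:}
We use~\cite{Scaffold} with its Option~II and exact gradients. Agent $i$ stores a control variate $c_i$, initially zero. The server stores $x$ and $c=\frac1n\sum_ic_i$. In each round, a uniformly random set $\mathcal S$ of $S$ agents is drawn. Each $i\in\mathcal S$ obtains $y_i$ by $K$ gradient steps of size $\alpha$ on $f_i+\dotp{c-c_i,\cdot}$, starting at $x$. Then, with a server stepsize $\eta$,
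\begin{equation}\label{scaffold}
c_i^+=c_i-c+\frac{x-y_i}{T}\quad(i\in\mathcal S),\qquad x^+=x+\frac\eta S\sum_{i\in\mathcal S}(y_i-x).
\end{equation}
The other $c_i$ do not change. Suppose that $S=n$ and $\eta=1$. Then $x^+$ is the average of the $y_i$, and $d_i=c-c_i$ satisfies $d_i^+=d_i+(y_i-x^+)/T$. This is~\eqref{alg} with $\vB=\vI-\frac1n\vone\vone^\top$ and $\chi=1$.

\begin{assumption}[Convexity and smoothness]\label{asm:f}
Each $f_i$ is convex with an $L$-Lipschitz gradient. The set $X^*$ of minimizers of $\bar f$ is nonempty, and the minimum value is $\bar f^*$.
\end{assumption}

\begin{assumption}[Quadratic growth of the average]\label{asm:qg}
For some $\mu\in(0,L]$ and all $x\in\RR^p$, we have $\bar f(x)-\bar f^*\ge\frac\mu2\dist^2(x,X^*)$.
\end{assumption}

\begin{remark}
The restricted strong convexity in~\cite{LY} implies Assumption~\ref{asm:qg} with the same constant, by integration along the segment from the minimizer to $x$. Quadratic growth allows several minimizers. It is the standard condition for the linear convergence of centralized gradient descent on smooth convex functions~\cite{NNG}.
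\end{remark}

We need one fact about gradient descent: $K$ steps of size $\alpha$ satisfy the basic inequality of one proximal step of size $K\alpha$. It is a variant of known last-iterate estimates~\cite{DT,TB}. We give a proof because we need an arbitrary comparison point, and because the function may be unbounded below.

\begin{proposition}\label{prop:gd}
Let $\phi$ be convex and $L$-smooth, let $0<\alpha\le1/L$, and let $z_{j+1}=z_j-\alpha g_j$ with $g_j=\nabla\phi(z_j)$. Put
\[
R=\alpha^2\Big(\sum_{j=1}^{K-1}2j\|g_j\|^2+K\|g_K\|^2\Big).
\]
Then $R\ge T^2\|g_K\|^2$, and for every $u$,
\begin{equation}\label{eq:gd}
\|z_K-u\|^2+2T\big(\phi(z_K)-\phi(u)\big)+R\le\|z_0-u\|^2.
\end{equation}
If $\alpha\le1/(2L)$, then also $\|z_K-z_0\|^2\le(9+\ln K)R$.
\end{proposition}

\begin{proof}
By~\cite[Theorem 2.1.5]{Nesterov} and $\alpha\le1/L$,
\begin{equation}\label{eq:descent}
\phi(z_j)-\phi(z_{j+1})\ge\alpha\dotp{g_{j+1},g_j}+\tfrac\alpha2\|g_j-g_{j+1}\|^2=\tfrac\alpha2\big(\|g_j\|^2+\|g_{j+1}\|^2\big).
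\end{equation}
Convexity and~\eqref{eq:descent} give
\begin{align*}
\|z_{j+1}-u\|^2&\le\|z_j-u\|^2-2\alpha\big(\phi(z_j)-\phi(u)\big)+\alpha^2\|g_j\|^2\\
&\le\|z_j-u\|^2-2\alpha\big(\phi(z_{j+1})-\phi(u)\big)-\alpha^2\|g_{j+1}\|^2.
\end{align*}
Sum this over $0\le j<K$. By~\eqref{eq:descent} again,
\[
2\alpha\sum_{j=1}^K\big(\phi(z_j)-\phi(z_K)\big)\ge\alpha^2\sum_{j=1}^{K-1}j\big(\|g_j\|^2+\|g_{j+1}\|^2\big).
\]
Collecting the coefficients of $\|g_j\|^2$ yields~\eqref{eq:gd}.

The gradient step is a nonexpansive map, so $\alpha\|g_j\|=\|z_{j+1}-z_j\|$ is nonincreasing. The weights in $R$ add up to $K^2$, and hence $R\ge T^2\|g_K\|^2$.

If $\alpha\le1/(2L)$, then $\|g_1-g_0\|\le\|g_0\|/2$, so $\|g_0\|\le2\|g_1\|$. Therefore $\|z_K-z_0\|\le\alpha\big(3\|g_1\|+\sum_{j=2}^K\|g_j\|\big)$. The last claim follows from the Cauchy--Schwarz inequality and $R\ge\alpha^2\sum_{j=1}^Kj\|g_j\|^2$.
\end{proof}

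\section{Accelerated Convergence Results for NIDS and SCAFFOLD}

Assumptions~\ref{asm:W} and~\ref{asm:f} are in force in this section, and $0<\alpha\le1/L$. The analysis has two ingredients. First, Proposition~\ref{prop:gd} lets us treat all local steps of a round at once, so we never have to keep the agents close to each other during a round. This shows that a primal-dual energy of the type used in~\cite{NIDS,ProxSkip} decreases. Second, when only $\bar f$ has quadratic growth, we measure this energy from a moving point built from past iterates. That point appears only in the proof.

\subsection{One Communication Round}

Let $\cX^*=\{\vone x^\top:x\in X^*\}$. Fix $\vx^*\in\cX^*$ and put $\vd^*=-\nabla\vf(\vx^*)$. Since $\vone^\top\vd^*=0$, we have $\vd^*\in\Range(\vB)$. Define
\[
F(\vx)=\vf(\vx)-\vf(\vx^*)+\dotp{\vd^*,\vx-\vx^*},\qquad \ve^k=T(\vd^k-\vd^*)\in\Range(\vB).
\]
The function $F$ is convex and $L$-smooth, its minimum is zero, and $F(\vone x^\top)=n(\bar f(x)-\bar f^*)$. Smoothness and $F\ge0$ imply
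\begin{equation}\label{eq:F}
\|\nabla F(\vx)\|^2\le2LF(\vx),\qquad F(\vx+\vh)\le2F(\vx)+L\|\vh\|^2.
\end{equation}
In these terms, \eqref{alg:a} is gradient descent on $F+\dotp{\ve^k,\cdot}/T$, and $\ve^{k+1}=\ve^k+\vB\vy^k$. For consensual $\vu$, we set
\begin{gather*}
E_k(\vu)=\|\vx^k-\vu\|^2+\|\ve^k\|^2_{\Bd},\qquad \cE_k=\min_{\vu\in\cX^*}E_k(\vu),\\
\Delta_k=2TF(\vy^k)+\|T\nabla F(\vy^k)+\ve^k\|^2.
\end{gather*}

\begin{lemma}[A key inequality]\label{lem:key}
For every $\vu\in\RR^{n\times p}$,
\begin{equation}\label{eq:any}
\|\vy^k-\vu\|^2+2\dotp{\ve^k,\vy^k-\vu}+\Delta_k\le\|\vx^k-\vu\|^2+2TF(\vu).
\end{equation}
For every consensual $\vu$,
\begin{equation}\label{eq:key}
E_{k+1}(\vu)+\chi^{-1}\|\vx_\perp^{k+1}\|^2+\Delta_k\le E_k(\vu)+2TF(\vu).
\end{equation}
Moreover,
\begin{equation}\label{eq:dual}
\|\ve^k\|^2\le(1+\tau)\Delta_k.
\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:any} is Proposition~\ref{prop:gd} for $\phi=F+\dotp{\ve,\cdot}/T$.

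If $\vu$ is consensual, then $\vB\vu=\vzero$ and $\dotp{\ve,\vu}=0$. Hence
\begin{align*}
\|\vx^+-\vu\|^2&=\|\vy-\vu\|^2-2\|\vy\|_\vB^2+\|\vB\vy\|^2,\\
\|\ve^+\|^2_{\Bd}&=\|\ve\|^2_{\Bd}+2\dotp{\ve,\vy-\vu}+\|\vy\|_\vB^2.
\end{align*}
Adding these identities gives
\begin{equation}\label{eq:id}
E_{k+1}(\vu)+\|\vy\|^2_{\vB(\vI-\vB)}=\|\vy-\vu\|^2+2\dotp{\ve,\vy-\vu}+\|\ve\|^2_{\Bd}.
\end{equation}
Every positive eigenvalue $\beta$ of $\vB$ satisfies $\beta(1-\beta)\ge\chi^{-1}(1-\beta)^2$. So $\|\vy\|^2_{\vB(\vI-\vB)}\ge\chi^{-1}\|\vx^+_\perp\|^2$, and~\eqref{eq:key} follows from~\eqref{eq:any} and~\eqref{eq:id}.

Finally, \eqref{eq:F} gives $\|\ve\|\le\|T\nabla F(\vy)+\ve\|+\sqrt\tau\sqrt{2TF(\vy)}$. The Cauchy--Schwarz inequality then yields~\eqref{eq:dual}.
\end{proof}

\subsection{Linear Convergence under Quadratic Growth}

The quantity $\Delta_k$ controls the dual error through~\eqref{eq:dual}. It need not control the primal error, because $F$ can vanish at nonconsensual points far from $\cX^*$. However, $\vy_\perp^k=\Bd(\ve^{k+1}-\ve^k)$ telescopes. A long average of the $\vy^k$ is therefore nearly consensual, and Assumption~\ref{asm:qg} can be applied to it. The resulting potential resembles those of momentum methods~\cite{Nesterov,ADR}, with the dual error in the role of the velocity.

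\begin{theorem}[Linear convergence under quadratic growth]\label{thm:qg}
Let Assumptions~\ref{asm:W}--\ref{asm:qg} hold. For any $K\ge1$ and $\alpha\in(0,1/L]$, define
\[
\theta=\min\Big\{\mu T,\ \frac1{2\chi(1+LT)}\Big\}.
\]
Then the iterates of~\eqref{alg} satisfy
\[
\cE_k\le3\Big(1+\frac\theta{32}\Big)^{-k}\cE_0\qquad\text{for all }k\ge0.
\]
Moreover, $\vx^k$ converges to some $\vx^\infty\in\cX^*$, and $\|\vx^k-\vx^\infty\|^2\le4\cE_k$.
\end{theorem}

\begin{proof}
Put $\nu=1/32$, and note that $\theta\le1/2$. Let $\vv^0=\vz^0$ be the projection of $\vx^0$ onto $\cX^*$. With $\vq^k$ denoting the projection of $\vv^k$ onto $\cX^*$, define
\begin{align*}
\vv^{k+1}&=(1-\theta)\vv^k+\theta\bar\vx^{k+1},& \vz^{k+1}&=(1-\nu\theta)\vz^k+\nu\theta\vq^k,\\
\vu^k&=\nu\vv^k+(1-\nu)\vz^k,& \vw^k&=\vv^k+\theta\Bd\ve^k.
\end{align*}
The matrices $\vv^k$ and $\vu^k$ are consensual, and $\vz^k\in\cX^*$ because $\cX^*$ is convex. Set
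\[
a_k=\|\vx^k-\vu^k\|^2,\qquad b_k=\|\ve^k\|^2_{\Bd},\qquad P_k=2TF(\vw^k),\qquad V_k=(1+\nu\theta)a_k+b_k+\frac{P_k}{4\theta}.
\]
We will show that $V_{k+1}\le V_k/(1+\nu\theta)$.

\emph{Step 1: the averaged point.}
By~\eqref{eq:dual}, we have $b\le\chi(1+\tau)\Delta$. Together with the choice of $\theta$, this gives
\begin{equation}\label{eq:small}
2TL\|\theta\Bd\ve\|^2\le2\tau\theta^2\chi b\le\theta b\le\Delta/2.
\end{equation}
Since $\bar\vx^+=\bar\vy$ and $\Bd\ve^+=\Bd\ve+\vy_\perp$, we have
\[
\vw^+=(1-\theta)\vv+\theta\vy+\theta\Bd\ve=(1-\theta)\vw+\theta\big(\vy+\theta\Bd\ve\big).
\]
Convexity of $F$, \eqref{eq:F} and~\eqref{eq:small} yield
\begin{equation}\label{eq:P}
P^+\le(1-\theta)P+\theta\big(4TF(\vy)+\Delta/2\big)\le(1-\theta)P+\tfrac52\theta\Delta.
\end{equation}
Next we use $\theta\le\mu T$ and Assumption~\ref{asm:qg}, and apply~\eqref{eq:F} and~\eqref{eq:small} to $\vv=\vw-\theta\Bd\ve$. We obtain
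\begin{equation}\label{eq:v}
\theta\|\vv-\vq\|^2\le2TF(\vv)\le2P+\theta b\le2P+\Delta/2.
\end{equation}

\emph{Step 2: moving the comparison point.}
The definitions give
\[
\vu^+-\vu=\nu\theta\big(\bar\vx^+-\vv+(1-\nu)(\vq-\vz)\big)=\nu\theta\big(\bar\vx^+-\vu-(1-\nu)(\vv-\vq)\big).
\]
Therefore
\[
\bar\vx^+-\vu^+=(1-\nu\theta)(\bar\vx^+-\vu)+\nu\theta(1-\nu)(\vv-\vq).
\]
Convexity of the squared norm and~\eqref{eq:v} imply
\[
\|\bar\vx^+-\vu^+\|^2\le(1-\nu\theta)\|\bar\vx^+-\vu\|^2+\nu(2P+\Delta/2).
\]
Multiply by $1+\nu\theta\le2$ and add $(1+\nu\theta)\|\vx_\perp^+\|^2$. Since $\nu\theta\le\chi^{-1}$, we get
\begin{equation}\label{eq:move}
(1+\nu\theta)a^+\le\|\vx^+-\vu\|^2+\chi^{-1}\|\vx_\perp^+\|^2+2\nu(2P+\Delta/2).
\end{equation}

\emph{Step 3: contraction.}
As $F(\vz)=0$, convexity and~\eqref{eq:v} give $2TF(\vu)\le\nu(2P+\Delta/2)$. Combining~\eqref{eq:move} with~\eqref{eq:key} at $\vu=\vu^k$, we find
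\[
(1+\nu\theta)a^++b^+\le a+b-\Delta+3\nu(2P+\Delta/2)=a+b+\tfrac3{16}P-\tfrac{61}{64}\Delta.
\]
Add~\eqref{eq:P} divided by $4\theta$, and use $\Delta\ge2\theta b$:
\[
V^+\le a+b+\frac P{4\theta}-\frac P{16}-\frac{21}{64}\Delta
\le a+\Big(1-\frac\theta2\Big)b+\Big(1-\frac\theta4\Big)\frac P{4\theta}
\le\frac V{1+\nu\theta}.
\]

\emph{Step 4: comparison with $\cE_k$.}
The point $\vv^0$ minimizes $F$, so $P_0\le\tau\|\theta\Bd\ve^0\|^2\le\theta b_0/2$. Since $a_0+b_0=\cE_0$, we get $V_0\le\frac98\cE_0$. Comparing $\vx^k$ with $\nu\vq^k+(1-\nu)\vz^k\in\cX^*$ and using~\eqref{eq:v}, we also get
\[
\cE_k\le2a_k+2\nu^2\|\vv^k-\vq^k\|^2+b_k\le2a_k+(1+2\nu^2)b_k+16\nu^2\frac{P_k}{4\theta}\le2V_k.
\]
This proves the rate.

Finally, let $\vu\in\cX^*$ attain the minimum that defines $\cE_k$. By~\eqref{eq:key}, $\|\vx^j-\vu\|^2\le\cE_k$ for all $j\ge k$. Hence $\|\vx^j-\vx^k\|^2\le4\cE_k$, and the last claim follows.
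\end{proof}

\subsection{Optimal Communication for Strongly Convex Functions}

When all local functions are strongly convex, the additive term $\chi$ can be removed. We use a cross term between the primal and dual errors, a familiar device for primal-dual dynamics~\cite{QL}.

\begin{theorem}[Linear convergence under strong convexity]\label{thm:sc}
Let Assumptions~\ref{asm:W} and~\ref{asm:f} hold, and let every $f_i$ be $\mu$-strongly convex. For any $K\ge1$ and $\alpha\in(0,1/L]$, the iterates of~\eqref{alg} satisfy
\[
\cE_k\le3\Big(1+\frac1{2M}\Big)^{-k}\cE_0,\qquad\text{where }M=\frac3{\mu T}+\chi LT.
\]
\end{theorem}

\begin{proof}
After a translation we may assume $\vx^*=\vzero$. Put $\delta=\cE_k-\cE_{k+1}$ and $\vg=\vx-\vy-\ve$. By~\eqref{eq:key} and strong convexity,
\[
\delta\ge\Delta\ge\mu T\|\vy\|^2\ge\mu T\|\vx^+\|^2.
\]
Expand~\eqref{eq:any}, and use $2TF(\vu)\le\tau\|\vu\|^2$. For every $\vu$, we get
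\[
2\dotp{\vg,\vu}-\tau\|\vu\|^2\le\|\vx\|^2-\|\vy\|^2-2\dotp{\ve,\vy}\le\delta,
\]
where the last inequality is~\eqref{eq:id} at the point $\vzero$. The choice $\vu=\vg/\tau$ gives $\|\vg\|^2\le\tau\delta$.

Let $C_k=\|\vx^k\|^2+2\dotp{\Bd\ve^k,\vx^k}$. From~\eqref{alg:b}, we have $\vx^+-\vx=-\ve^+-\vg$ and $\Bd(\ve^+-\ve)=\vy_\perp$. Thus
\begin{align*}
C^+-C&=\|\vx^+\|^2-\|\vx\|^2-2\|\ve^+\|^2_{\Bd}-2\dotp{\Bd\ve^+,\vg}+2\dotp{\vy_\perp,\vx}\\
&\le\|\vx^+\|^2-\|\ve^+\|^2_{\Bd}+\chi\|\vg\|^2+\|\vy\|^2\\
&=-\cE_{k+1}+2\|\vx^+\|^2+\|\vy\|^2+\chi\|\vg\|^2\ \le\ -\cE_{k+1}+M\delta.
\end{align*}
So $U_k=M\cE_k+C_k$ satisfies $U_{k+1}\le U_k-\cE_{k+1}$.

We have $2|\dotp{\Bd\ve^k,\vx^k}|\le\sqrt\chi\,\cE_k$ and $M\ge2\sqrt{3\kappa\chi}\ge3\sqrt\chi$. Hence $\frac23M\cE_k\le U_k\le2M\cE_k$. It follows that $(1+\frac1{2M})U_{k+1}\le U_k$, which proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
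Let $T=(\chi\mu L)^{-1/2}$, $K=\lceil\sqrt{\kappa/\chi}\rceil$, $\alpha=T/K$, and $0<\varepsilon\le1/2$. Then~\eqref{alg} reaches $\cE_k\le\varepsilon\cE_0$ within
\begin{itemize}
\item $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$ rounds if every $f_i$ is $\mu$-strongly convex;
\item $O((\sqrt{\kappa\chi}+\chi)\log(1/\varepsilon))$ rounds under Assumption~\ref{asm:qg}.
\end{itemize}
Here $\cE_0\le\dist^2(\vx^0,\cX^*)+\|\nabla\vf(\vx^*)\|^2/(\mu L)$. Under Assumption~\ref{asm:qg}, SCAFFOLD with $S=n$, $\eta=1$, $\alpha=1/L$ and $K=\lceil\sqrt\kappa\rceil$ needs $O(\sqrt\kappa\log(1/\varepsilon))$ rounds.
\end{corollary}

\begin{proof}
With the first choice of parameters, $\alpha\le1/L$ and $1/(\mu T)=\chi LT=\sqrt{\kappa\chi}$. With the second, $\chi=1$, $1/(\mu T)\le\sqrt\kappa$ and $LT\le2\sqrt\kappa$. Apply Theorems~\ref{thm:qg} and~\ref{thm:sc}.
\end{proof}

\begin{remark}
The first bound matches the lower bound of~\cite{Scaman}, and so does the second when $\chi\le\kappa$. The bound for SCAFFOLD matches that of~\cite{AS}. For $\chi\le\kappa$, each agent evaluates $O(\kappa\log(1/\varepsilon))$ gradients in total, the same order as centralized gradient descent. The constants $\mu$ and $\chi$ are needed only to choose the best $T$. Convergence itself requires only $\alpha\le1/L$.
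\end{remark}

\begin{remark}\label{rem:prox}
The two proofs use~\eqref{alg:a} only through~\eqref{eq:any}, which is a sum over the agents. An agent whose function is $L_i$-smooth, with $L_i\le L$, may therefore use its own $K_i$ and $\alpha_i\le1/L_i$, provided that $K_i\alpha_i=T$. It may also take the exact step $y_i=\prox_{Tf_i}(x_i-Td_i)$. Indeed, $x_i-y_i=T\nabla\phi(y_i)$ then holds for $\phi=f_i+\dotp{d_i,\cdot}$, and convexity gives~\eqref{eq:gd} with $R=T^2\|\nabla\phi(y_i)\|^2$.
\end{remark}

\subsection{General Convex Functions}

Without a growth condition, we let the number of local steps increase linearly. The schedule is analogous to the varying stepsizes of Chambolle and Pock~\cite{CP}.

\begin{theorem}[An $O(1/k^2)$ rate]\label{thm:cvx}
Let Assumptions~\ref{asm:W} and~\ref{asm:f} hold. Put $\tau_k=1+k/(8\chi)$, and run round $k$ of~\eqref{alg} with $T_k=\tau_k/L$, $K_k=\lceil\tau_k\rceil$ and $\alpha_k=T_k/K_k$. For $k\ge1$, let $\hat\vy$ be the average of $\vy^k,\dots,\vy^{2k-1}$ with weights proportional to $1/T_j$, and let $\hat y$ be the mean of its rows. With $H=\|\vx^0-\vx^*\|^2+L^{-2}\|\vd^*\|^2_{\Bd}$, we have
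\[
\bar f(\hat y)-\bar f^*\le\frac{51\chi LH}{nk^2},\qquad \|\hat\vy_\perp\|^2\le\frac{19\chi H}{k^2}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:key} concerns a single round, so it applies to round $j$ with $T=T_j$. Let $D_j=\|\vd^j-\vd^*\|^2_{\Bd}$. We have $\Delta_j/2\ge T_jF(\vy^j)$, and~\eqref{eq:dual} gives $\Delta_j/2\ge T_j^2D_j/(4\chi\tau_j)$. Also $\tau_j^2-\tau_j/(4\chi)\le\tau_{j-1}^2$, where $\tau_{-1}=1-1/(8\chi)$. By~\eqref{eq:key}, the quantities $H_j=\|\vx^j-\vx^*\|^2+T_{j-1}^2D_j$ therefore satisfy
\[
H_{j+1}+T_jF(\vy^j)\le H_j,\qquad H_0\le H.
\]
For $k\le j<2k$, we have $T_k\le T_j\le2T_k$. Hence $s=\sum_{j=k}^{2k-1}1/T_j\ge k/(2T_k)$. Convexity gives
\[
F(\hat\vy)\le\frac1{sT_k^2}\sum_{j=k}^{2k-1}T_jF(\vy^j)\le\frac{2H}{kT_k}\le\frac{16\chi LH}{k^2}.
\]
By~\eqref{alg:b}, $\hat\vy_\perp=\Bd(\vd^{2k}-\vd^k)/s$. Since $T_{2k-1}\ge T_k$ and $T_{k-1}\ge\frac89T_k$,
\[
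\|\hat\vy_\perp\|\le\frac{\sqrt\chi}{s}\big(\sqrt{D_{2k}}+\sqrt{D_k}\big)\le\frac{17\sqrt{\chi H}}{4k}.
\]
Finally, \eqref{eq:F} gives $n(\bar f(\hat y)-\bar f^*)\le2F(\hat\vy)+L\|\hat\vy_\perp\|^2$.
\end{proof}

\subsection{SCAFFOLD with Client Sampling}

For exact gradients, the bound in~\cite{Scaffold} is $O((n/S+\kappa)\log(1/\varepsilon))$ rounds. The next theorem brings SCAFFOLD itself within a logarithmic factor of the rates that~\cite{GMR,TAMUNA} obtain with modified algorithms. Its potential is modeled on that of Point-SAGA~\cite{Defazio}.

\begin{theorem}[Client sampling]\label{thm:samp}
Let every $f_i$ be $\mu$-strongly convex and $L$-smooth. Run~\eqref{scaffold} with $K\ge1$, $\alpha\in(0,1/(2L)]$ and $\eta=1/(18+2\ln K)$. Define
\[
\Phi=\frac1\eta\|x-x^*\|^2+\frac{T^2}S\sum_{i=1}^n\|c_i-\nabla f_i(x^*)\|^2,\qquad
N=\frac2{\eta\mu T}+\frac1{\eta^2}+\frac nS(1+LT).
\]
Then $\EE\Phi^+\le(1-\frac1{2N})\Phi$, conditionally on the current state. For $\alpha=1/(2L)$ and $K=\lceil\sqrt{\kappa S/n}\rceil$, we have $N=O\big(n/S+\sqrt{\kappa n/S}\,\log(2\kappa)\big)$.
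\end{theorem}

\begin{proof}
Assume $x^*=0$, and write $\avg$ for the average over all $n$ agents. Define $y_i$ for every agent, whether or not it is sampled. Put
\[
a_i=T(c_i-\nabla f_i(0)),\qquad \bar a=\avg a_i,\qquad e_i=\bar a-a_i,\qquad g_i=x-y_i-e_i.
\]
Then $\avg e_i=0$, and $a_i^+=g_i$ for $i\in\mathcal S$.

Agent $i$ runs gradient descent on $F_i+\dotp{e_i,\cdot}/T$, where $F_i(z)=f_i(z)-f_i(0)-\dotp{\nabla f_i(0),z}$. Let $R_i$ be the corresponding quantity in Proposition~\ref{prop:gd}, and let $\Gamma_i=2TF_i(y_i)+R_i$. Inequality~\eqref{eq:gd} at $u=0$ reads $\|y_i+e_i\|^2+\Gamma_i\le\|x\|^2+\|e_i\|^2$. Since $y_i+e_i=x-g_i$, this is
\begin{equation}\label{eq:agent}
\|g_i\|^2-2\dotp{x,g_i}\le\|e_i\|^2-\Gamma_i.
\end{equation}
The proposition also gives $\eta\|y_i-x\|^2\le\Gamma_i/2$, and the proof of~\eqref{eq:dual} gives $\|e_i\|^2\le(1+\tau)\Gamma_i$.

Each agent is sampled with probability $S/n$. By Jensen's inequality and~\eqref{eq:agent},
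\begin{align*}
\EE\Phi^+-\Phi&\le\avg\big(-2\dotp{x,g_i}+\eta\|y_i-x\|^2+\|g_i\|^2-\|a_i\|^2\big)\\
&\le\avg\big(\|e_i\|^2-\|a_i\|^2-\Gamma_i/2\big)=-\|\bar a\|^2-\tfrac12\avg\Gamma_i.
\end{align*}
On the other hand,
\begin{align*}
\|x\|^2&\le2\avg\big(\|y_i\|^2+\|y_i-x\|^2\big)\le\Big(\frac2{\mu T}+\frac1\eta\Big)\avg\Gamma_i,\\
\avg\|a_i\|^2&\le\|\bar a\|^2+(1+\tau)\avg\Gamma_i.
\end{align*}
Thus $\Phi\le N(\|\bar a\|^2+\avg\Gamma_i)$, which proves the contraction. The bound on $N$ follows from $1/(\mu T)=2\kappa/K$, $LT=K/2$ and $1/\eta=O(\log(2\kappa))$.
\end{proof}

\subsection{A Non-smooth Term and ADMM}

The proof of Theorem~\ref{thm:qg} still works when consensus is replaced by a general convex term. Consider minimizing $f+\psi$ over a Euclidean space, where $f$ is convex and $L$-smooth and $\psi$ is proper, closed and convex. Given $(x^k,d^k)$, compute $y^k$ in one of two ways:
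\begin{enumerate}
\item[(a)] take $K$ gradient steps of size $\alpha=T/K\le1/L$ on $f+\dotp{d^k,\cdot}$, starting at $x^k$;
\item[(b)] set $y^k=\prox_{Tf}(x^k-Td^k)$.
\end{enumerate}
Then set
\[
x^{k+1}=\prox_{T\psi}(y^k+Td^k),\qquad d^{k+1}=d^k+(y^k-x^{k+1})/T.
\]
Option (a) is ProxSkip with a fixed period, and option (b) is ADMM with penalty $1/T$. For ADMM, a rate of order $1-1/\sqrt\kappa$ is known when $f$ itself is strongly convex~\cite{GB}.

\begin{theorem}[Composite problems]\label{thm:comp}
Suppose that $f+\psi$ has a nonempty set $X^*$ of minimizers, and that $(f+\psi)(x)-\min(f+\psi)\ge\frac\mu2\dist^2(x,X^*)$ for all $x$, where $0<\mu\le L$. Fix $x^*\in X^*$, and let $d^*=-\nabla f(x^*)$ and $\cE_k=\dist^2(x^k,X^*)+T^2\|d^k-d^*\|^2$. With either option,
\[
\cE_k\le3\Big(1+\frac\theta{32}\Big)^{-k}\cE_0,\qquad\text{where }\theta=\min\Big\{\mu T,\frac1{2(1+LT)}\Big\}.
\]
In particular, $T=1/\sqrt{\mu L}$ gives $\theta\ge1/(4\sqrt\kappa)$.
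\end{theorem}

\begin{proof}
Define
\[
F(x)=f(x)-f(x^*)+\dotp{d^*,x-x^*},\qquad G(x)=\psi(x)-\psi(x^*)-\dotp{d^*,x-x^*}.
\]
Both functions are convex and nonnegative. Their sum is the objective gap, so both vanish on $X^*$. Let $e=T(d-d^*)$ and
\[
\Delta=2TF(y)+\|T\nabla F(y)+e\|^2+2TG(x^+).
\]
We have $x^++e^+=y+e$ and $e^+\in T\partial G(x^+)$. Hence, for every $u$,
\[
\|x^+-u\|^2+\|e^+\|^2\le\|y+e-u\|^2+2T\big(G(u)-G(x^+)\big).
\]
Proposition~\ref{prop:gd} for option (a), or Remark~\ref{rem:prox} for option (b), now gives
\begin{equation}\label{eq:keycomp}
\|x^+-u\|^2+\|e^+\|^2+\Delta\le\|x-u\|^2+\|e\|^2+2T(F+G)(u).
\end{equation}
As before, $\|e\|^2\le(1+\tau)\Delta$.

Define $v,q,z,u,w,a,b$ as in the proof of Theorem~\ref{thm:qg}, with $\chi=1$, with the identity in place of $\Bd$, and with $x$ and $0$ in place of $\bar\vx$ and $\vx_\perp$. Take $P=2T(F(w)+G(v))$. Then
\[
w^+=(1-\theta)w+\theta(y+\theta e),\qquad v^+=(1-\theta)v+\theta x^+.
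\]
Thus~\eqref{eq:small} and~\eqref{eq:P} hold unchanged, and~\eqref{eq:v} holds with $(F+G)(v)$ in place of $F(\vv)$. Steps 2--4 of that proof now apply, with~\eqref{eq:keycomp} in place of~\eqref{eq:key} and $(F+G)(u)$ in place of $F(\vu)$.
\end{proof}

\section{Examples}

Quadratic examples, which can be solved exactly, show that the rates in Theorems~\ref{thm:qg} and~\ref{thm:sc} have the right order for every admissible choice of the parameters. Let $r=\limsup_{k\to\infty}\cE_k^{1/(2k)}$.

\begin{proposition}[Sharpness]\label{prop:sharp}
Fix $n\ge2$, a matrix $\vW$ satisfying Assumption~\ref{asm:W}, $0<\mu\le L$, $K\ge1$ and $\alpha\in(0,1/L]$. There are $\mu$-strongly convex and $L$-smooth quadratics $f_i$ and a starting point for which
\[
r\ge1-\min\{\mu T,\ 9/(\chi LT)\}.
\]
There are quadratics satisfying Assumptions~\ref{asm:f} and~\ref{asm:qg} and a starting point for which
\[
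r\ge1-\min\{\mu T,\ 9/(\chi LT),\ 1/\chi\}.
\]
\end{proposition}

\begin{proof}
Let $f_i(\xi)=\frac12(\mu\xi_1^2+L\xi_2^2)+\dotp{\ell_i,\xi}$ with $\sum_i\ell_i=0$. Take $\xi\in\RR^2$ for the first claim and $\xi\in\RR^3$ for the second. By choosing the $\ell_i$, we can make $\ve^0$ any element of $\Range(\vB)$. The iteration is linear in $(\vx,\ve)$, and it decouples over the coordinates and the eigenvectors of $\vB$. It suffices to bound its spectral radius on the components that enter $\cE_k$.

The consensual part of the first coordinate is multiplied by $(1-\alpha\mu)^K\ge1-\mu T$ in each round.

Now take the eigenvalue $\beta=1/\chi$ of $\vB$ and a coordinate with curvature $h$. The local steps give $y=\sigma x-me$, where $\sigma=(1-\alpha h)^K$ and $m=\frac1K\sum_{j=0}^{K-1}(1-\alpha h)^j$. One round acts on $(x,e)$ through
\[
A=\begin{pmatrix}(1-\beta)\sigma&-(1-\beta)m\\ \beta\sigma&1-\beta m\end{pmatrix},\qquad \det A=(1-\beta)\sigma\in[0,1].
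\]
The spectral radius of $A$ is at least $\det A$. For the third coordinate, $h=0$ and $\det A=1-1/\chi$.

For $h=L$, we have $1-\sigma=m\tau$, and so for $s>0$,
\[
\det\big((1-s)I-A\big)=s^2-s(1-\det A+\beta m)+\beta m\le s^2-sm\tau+\beta m.
\]
If $\tau(1-\sigma)\ge4\beta$, the right side is nonpositive at $s=2\beta/\tau$. Then $A$ has a real eigenvalue of at least $1-2\beta/\tau$. Otherwise, $\tau(1-e^{-\tau})\le\tau(1-\sigma)<4$, which forces $\tau<5$. In that case
\[
\det A\ge1-\beta-(1-\sigma)\ge1-9\beta/\tau.\qedhere
\]
\end{proof}

In particular, $1-r=O(1/\kappa)$ in these examples whenever $K\alpha=O(1/L)$. No refinement of the analysis could have shown acceleration within that stepsize range.

\section{Conclusion}

NIDS keeps a network-independent stepsize of the centralized order when any fixed number of local steps is inserted between exchanges. With convex and smooth local functions, quadratic growth of the average is enough for linear convergence. Up to an absolute constant, the worst-case rate depends on $K$ and $\alpha$ only through their product. The best product gives the optimal communication complexity for strongly convex functions, and under quadratic growth whenever $\chi\le\kappa$. This includes SCAFFOLD with full participation.

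Some cases are not covered. For $K=1$, Li and Yan~\cite{LY} allow $\alpha<2/L$ and $\vW\succ-\frac53\vI$, whereas our proof for general $K$ needs $\alpha\le1/L$ and $\vW\succcurlyeq-\vI$. We have assumed exact gradients. Finally, the optimality concerns communication: the number of gradient evaluations is larger than that of the best momentum methods~\cite{KSR}.

\begin{thebibliography}{99}\small

\bibitem{NO} A. Nedi\'c, A. Ozdaglar. Distributed subgradient methods for multi-agent optimization. IEEE Trans. Autom. Control 54 (2009).

\bibitem{EXTRA} W. Shi, Q. Ling, G. Wu, W. Yin. EXTRA: An exact first-order algorithm for decentralized consensus optimization. SIAM J. Optim. 25 (2015).

\bibitem{NIDS} Z. Li, W. Shi, M. Yan. A decentralized proximal-gradient method with network independent step-sizes and separated convergence rates. IEEE Trans. Signal Process. 67 (2019).

\bibitem{ED} K. Yuan, B. Ying, X. Zhao, A. H. Sayed. Exact diffusion for distributed optimization and learning, Part I: Algorithm development. IEEE Trans. Signal Process. 67 (2019).

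\bibitem{LY} Y. Li, M. Yan. On the linear convergence of two decentralized algorithms. J. Optim. Theory Appl. (2021). arXiv:1906.07225.

\bibitem{AS} Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS (2015). arXiv:1506.01900.

\bibitem{Scaman} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massouli\'e. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML (2017). arXiv:1702.08704.

\bibitem{KSR} D. Kovalev, A. Salim, P. Richt\'arik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. NeurIPS (2020). arXiv:2006.11773.

\bibitem{OGT} Z. Song, L. Shi, S. Pu, M. Yan. Optimal gradient tracking for decentralized optimization. Math. Program. (2024).

\bibitem{Mudag} H. Ye, L. Luo, Z. Zhou, T. Zhang. Multi-consensus decentralized accelerated gradient descent. J. Mach. Learn. Res. 24 (2023). arXiv:2005.00797.

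\bibitem{YK} D. Yarmoshik, M. Klimenko. A communication complexity lower bound for nonuniformly convex consensus optimization. arXiv:2606.12675 (2026).

\bibitem{LED} S. A. Alghunaim. Local exact-diffusion for decentralized optimization and learning. IEEE Trans. Autom. Control 69 (2024).

\bibitem{Scaffold} S. P. Karimireddy, S. Kale, M. Mohri, S. Reddi, S. Stich, A. T. Suresh. SCAFFOLD: Stochastic controlled averaging for federated learning. ICML (2020).

\bibitem{FedLin} A. Mitra, R. Jaafar, G. J. Pappas, H. Hassani. Linear convergence in federated learning: Tackling client heterogeneity and sparse gradients. NeurIPS (2021).

\bibitem{MDDM} P. Mangold, A. Durmus, A. Dieuleveut, E. Moulines. Scaffold with stochastic gradients: New analysis with linear speed-up. ICML (2025).

\bibitem{SCAFFLSA} P. Mangold et al. SCAFFLSA: Taming heterogeneity in federated linear stochastic approximation and TD learning. NeurIPS (2024).

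\bibitem{ProxSkip} K. Mishchenko, G. Malinovsky, S. Stich, P. Richt\'arik. ProxSkip: Yes! Local gradient steps provably lead to communication acceleration! Finally! ICML (2022).

\bibitem{TAMUNA} L. Condat, I. Agarsk\'y, G. Malinovsky, P. Richt\'arik. TAMUNA: Doubly accelerated distributed optimization with local training, compression, and partial participation. Preprint (2023).

\bibitem{SKR} A. Sadiev, D. Kovalev, P. Richt\'arik. Communication acceleration of local gradient methods via an accelerated primal-dual algorithm with an inexact prox. NeurIPS (2022).

\bibitem{GMR} M. Grudzie\'n, G. Malinovsky, P. Richt\'arik. Can 5th generation local training methods support client sampling? Yes! AISTATS (2023).

\bibitem{NNG} I. Necoara, Y. Nesterov, F. Glineur. Linear convergence of first order methods for non-strongly convex optimization. Math. Program. 175 (2019).

\bibitem{DT} Y. Drori, M. Teboulle. Performance of first-order methods for smooth convex minimization: a novel approach. Math. Program. 145 (2014).

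\bibitem{TB} A. Taylor, F. Bach. Stochastic first-order methods: non-asymptotic and computer-aided analyses via potential functions. COLT (2019).

\bibitem{Nesterov} Y. Nesterov. Introductory Lectures on Convex Optimization: A Basic Course. Kluwer (2004).

\bibitem{ADR} J.-F. Aujol, C. Dossal, A. Rondepierre. Convergence rates of the heavy-ball method under the {\L}ojasiewicz property. Math. Program. 198 (2023).

\bibitem{QL} G. Qu, N. Li. On the exponential stability of primal-dual gradient dynamics. IEEE Control Syst. Lett. 3 (2019).

\bibitem{CP} A. Chambolle, T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. J. Math. Imaging Vis. 40 (2011).

\bibitem{Defazio} A. Defazio. A simple practical accelerated method for finite sums. NeurIPS (2016).

\bibitem{GB} P. Giselsson, S. Boyd. Linear convergence and metric selection for Douglas--Rachford splitting and ADMM. IEEE Trans. Autom. Control 62 (2017).

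\end{thebibliography}
\end{document}
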